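# A short proof of the $P_2$ theorem for the orders of $y^2=x^3-x$ modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E:y^2=x^3-x$. We give a short proof that, for $\gg X/(\log X)^2$ primes $p\le X$ with $p\equiv5\pmod 8$, the number $\#E(\mathbf F_p)/8$ is squarefree and has at most two prime factors, each exceeding $X^{1/8}$. This number is the norm of a Gaussian integer. We sieve that Gaussian integer itself, after giving each Gaussian prime its own rational prime as a label. No level of distribution for the norms is then needed.

## 1. Introduction

For a prime $p\equiv1\pmod4$, put $n_p=\#E(\mathbf F_p)/8$. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

**Theorem.** *There is a constant $c_E>0$ such that, for all sufficiently large $X$, at least $c_EX/(\log X)^2$ primes $p\le X$ have the following properties: $p\equiv5\pmod 8$, the integer $n_p$ is squarefree, $\Omega(n_p)\le2$, and every prime factor of $n_p$ exceeds $X^{1/8}$ and is congruent to $1$ modulo $4$.*

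### Previous results

Cojocaru [3] obtained orders with at most five prime factors for a class of CM curves. Iwaniec and Jiménez Urroz [10] stated the squarefree $P_2$ bound for $n_p$, using Chen's method [2]. Xie [14, Remark 4.1] found a gap in their level of distribution and proved a $P_5$ bound. Lee [11] closed the gap and proved the theorem above. Lee's is the only earlier complete proof known to me.

The difficulty arises as follows. One has $n_p=N\alpha$, where $\alpha=(\pi-1)/(2+2i)$ and $\pi$ is a Gaussian prime. The papers [10, 11, 14] sieve the integers $N\alpha$. The condition $d\mid N\alpha$ then involves ideals of norm up to $d^2$, beyond the range of the Bombieri–Vinogradov theorem. Lee proves a transfer theorem from ideal divisibility to norm divisibility. He applies it twice, the second time after proving a distribution theorem for the switched sequence.

### What is new

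The statement is Lee's. The contribution here is a simpler proof from the same classical tools, based on three changes.

1. **We sieve $\alpha$ instead of $N\alpha$.** Each sieve condition becomes a single congruence for $\pi$. The ordinary linear sieve still applies once conjugate primes are given different rational labels (Lemma 1). This removes the transfer theorem, both of its applications, and all divisor-moment estimates.

2. **We bound the switched term one product set at a time, leaving that set's own primes out of the sieve** (Lemma 2). Every modulus is then coprime to every product. The principal character gives the main term exactly, and characters can be replaced by primitive ones without error. One large-sieve computation replaces Lee's distribution theorem for the switched sequence, with its lattice counts in annuli and its coprimality corrections.

3. **We impose $\pi\equiv3+2i\pmod4$ from the start.** This gives $p\equiv5\pmod8$, excludes inert $\pi$, and lets both sieves use the same density.

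Sieving by ideals is classical. Coleman [4] developed the Rosser–Iwaniec sieve in number fields, so the statement of Lemma 1 is not new; we deduce it from the rational case in a few lines. Hinz [6] proved Chen's theorem in totally real fields. The weight and the switching principle are Chen's, with the parameters used in [10, 11]. Covering by product sets and splitting by conductor are standard devices; see [12, Chapter 10]. The numerical bound (13) also appears in [11]. No result of [10, 11, 14] is used.

## 2. Classical tools

Gothic letters denote nonzero ideals of $\mathbf Z[i]$, and $\mathfrak p,\mathfrak q$ denote prime ideals. Write $N$ for the norm, $\Phi(\mathfrak d)=|(\mathbf Z[i]/\mathfrak d)^\times|$, and $b=2+2i$. *Odd* means coprime to $1+i$. There are $O(t)$ nonzero elements, and $O(t)$ ideals, of norm at most $t$.

**The point count** [9, Chapter 18, Theorem 5]. If $\pi\equiv1\pmod b$ and $N\pi=p$ is prime, then
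$$\#E(\mathbf F_p)=N(\pi-1).\tag{1}$$

**The Bombieri–Vinogradov theorem** (Huxley [8]; see also [13, Theorem 4]). Let $\Pi(t;\mathfrak d,\xi)$ count the prime elements $\pi\equiv\xi\pmod{\mathfrak d}$ with $N\pi\le t$. For every $A>0$ there is $B(A)>0$ such that
$$\sum_{N\mathfrak d\le t^{1/2}/(\log t)^{B(A)}}\ \max_{(\xi,\mathfrak d)=1}\left|\Pi(t;\mathfrak d,\xi)-\frac{4\operatorname{Li}(t)}{\Phi(\mathfrak d)}\right|\ll_A\frac{t}{(\log t)^A}.\tag{2}$$
The sources count prime ideals in each of the $h(\mathfrak d)$ ray classes and weight the error by $h(\mathfrak d)/\Phi(\mathfrak d)$. Each ideal in the ray class of $(\xi)$ has exactly $4h(\mathfrak d)/\Phi(\mathfrak d)$ generators congruent to $\xi$. Thus (2) is that statement multiplied by $4$.

The term $\mathfrak d=(1)$ gives the prime ideal theorem. Partial summation gives Mertens' formulas: for $t\ge2$ and a constant $\kappa>0$,
$$\sum_{N\mathfrak p\le t}\frac1{N\mathfrak p}=\log\log t+\text{const}+O\Big(\frac1{\log t}\Big),\qquad
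V(t):=\prod_{\substack{N\mathfrak p\le t\\ \mathfrak p\text{ odd}}}\Big(1-\frac1{\Phi(\mathfrak p)}\Big)=\frac{\kappa\,e^{O(1/\log t)}}{\log t}.\tag{3}$$

**The large sieve** (Huxley [7]). For $U,Z\ge1$ and complex numbers $a_\alpha$,
$$\sum_{N\mathfrak f\le U}\frac{N\mathfrak f}{\Phi(\mathfrak f)}\sum_{\chi\bmod\mathfrak f}^{*}\Big|\sum_{0<N\alpha\le Z}a_\alpha\chi(\alpha)\Big|^2\ll(U^2+Z)\sum_{0<N\alpha\le Z}|a_\alpha|^2.\tag{4}$$
The star restricts the sum to primitive characters of $(\mathbf Z[i]/\mathfrak f)^\times$, extended by zero. This is the usual multiplicative form of the additive inequality quoted in [1, §1].

**The linear sieve over $\mathbf Z$** [5, (12.12)–(12.13)]. Let $P$ be a product of distinct primes less than $w$, where $w\ge2$. Let $g$ be multiplicative on the divisors of $P$, with $0\le g(q)<1$ at primes $q$, and suppose that
$$\prod_{q\mid P,\ u\le q<v}(1-g(q))^{-1}\le\Big(1+\frac K{\log u}\Big)\frac{\log v}{\log u}\qquad(2\le u<v).\tag{5}$$
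For a finite multiset $\mathcal C$ of positive integers, a number $Y\ge0$ and a level $H=w^s$, put
$$W=\prod_{q\mid P}(1-g(q)),\qquad R=\sum_{d\mid P,\ d<H}\big|\#\{n\in\mathcal C:d\mid n\}-g(d)Y\big|.$$
Then the number $S$ of members of $\mathcal C$ coprime to $P$ satisfies
$$\begin{aligned}
S&\le YW\big(F(s)+O_K((\log H)^{-1/6})\big)+R,& F(s)&=\frac{2e^\gamma}{s}&&(1<s\le3),\\
S&\ge YW\big(f(s)-O_K((\log H)^{-1/6})\big)-R,& f(s)&=\frac{2e^\gamma\log(s-1)}{s}&&(2\le s\le4).
\end{aligned}$$
Here $\gamma$ is Euler's constant.

## 3. The linear sieve in $\mathbf Z[i]$, by relabelling

For a finite multiset $\mathcal C$ of Gaussian integers, let $\mathcal C_{\mathfrak d}$ consist of the members divisible by $\mathfrak d$. Let $S(\mathcal C,\mathfrak Q)$ count the members coprime to $\mathfrak Q$.

**Lemma 1.** *Let $\mathfrak Q$ be a product of distinct odd prime ideals, each of norm at most $w$. For $Y\ge0$ and $H=w^s$, put*
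$$V_{\mathfrak Q}=\prod_{\mathfrak p\mid\mathfrak Q}\Big(1-\frac1{\Phi(\mathfrak p)}\Big),\qquad R=\sum_{\mathfrak d\mid\mathfrak Q,\ N\mathfrak d<H}\Big||\mathcal C_{\mathfrak d}|-\frac Y{\Phi(\mathfrak d)}\Big|.$$
*Then, as $w\to\infty$, uniformly in all the other data,*
$$\begin{aligned}
S(\mathcal C,\mathfrak Q)&\le YV_{\mathfrak Q}\,(F(s)+o(1))+R&&(5/4\le s\le3),\\
S(\mathcal C,\mathfrak Q)&\ge YV_{\mathfrak Q}\,(f(s)-o(1))-R&&(3\le s\le4).
\end{aligned}$$

*Proof.* List the odd prime ideals $\mathfrak p_1,\mathfrak p_2,\dots$ by nondecreasing norm, and let $p_n$ be the $n$th rational prime. Both $N\mathfrak p_n$ and $p_n$ are $\asymp n\log 2n$. So for a large fixed integer $k$, the distinct primes $\ell(\mathfrak p_n):=p_{kn}$ satisfy
$$N\mathfrak p\le\ell(\mathfrak p)<C\,N\mathfrak p$$
with an absolute constant $C$. Extend $\ell$ multiplicatively. It maps the divisors of $\mathfrak Q$ bijectively onto those of $P=\ell(\mathfrak Q)$. Put $g(\ell(\mathfrak d))=1/\Phi(\mathfrak d)$.

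Replace each $\alpha\in\mathcal C$ by the integer
$$m(\alpha)=\prod_{\mathfrak p\mid\mathfrak Q,\ \mathfrak p\mid\alpha}\ell(\mathfrak p).$$
For $\mathfrak d\mid\mathfrak Q$, we have $\mathfrak d\mid\alpha$ if and only if $\ell(\mathfrak d)\mid m(\alpha)$. In particular, $S(\mathcal C,\mathfrak Q)$ counts the $m(\alpha)$ coprime to $P$.

If $u\le\ell(\mathfrak p)<v$, then $u/C<N\mathfrak p\le v$. The product in (5) is therefore at most $V(u/C)/V(v)$, where $V(t)=1$ for $t<2$. By (3), condition (5) holds with an absolute constant $K$.

Apply the rational linear sieve at level $H$, with $Cw$ in place of $w$. Its parameter is $\log H/\log(Cw)=s-o(1)$. Its remainder is at most $R$, because $\ell(\mathfrak d)<H$ implies $N\mathfrak d<H$. ∎

## 4. Primes in a shifted product set

From now on $X\to\infty$, and
$$L=\log X,\qquad z=X^{1/8},\qquad y=X^{1/3},\qquad D=X^{1/2}/L^{B(3)+6}.$$

**Lemma 2.** *Let $z\le T<T'\le\min(2T,y)$, and let $\mathcal P$ be the set of all prime elements $\rho$ with $T<N\rho\le T'$. Let $\mathcal B$ be any set of nonzero Gaussian integers of norm at most $X/T$ that have no prime factor of norm at most $y$. Then the number of pairs $(\rho,\beta)\in\mathcal P\times\mathcal B$ for which $1+b\rho\beta$ is a prime element of norm greater than $y$ is at most*
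$$(4e^\gamma\kappa+o(1))\frac{|\mathcal P||\mathcal B|}{L}+O\Big(\frac X{L^4}\Big),$$
*uniformly in $T$, $T'$ and $\mathcal B$.*

*Proof.* Let $\mathcal C$ be the multiset of the numbers $1+b\rho\beta$. Let $\mathfrak Q$ be the product of the odd prime ideals whose norm is at most $y$ and lies outside $(T,T']$. The required count is at most $S(\mathcal C,\mathfrak Q)$.

Apply Lemma 1 with $Y=|\mathcal P||\mathcal B|$, $w=y$ and $H=D$. Here $s=3/2-o(1)$, and (3) gives
$$V_{\mathfrak Q}=\frac{V(y)V(T)}{V(T')}=\frac{3\kappa+o(1)}L.$$
This yields the stated main term. It remains to prove $R\ll X/L^4$.

Write $\mathcal P(\chi)=\sum_{\rho\in\mathcal P}\chi(\rho)$ and $\mathcal B(\chi)=\sum_{\beta\in\mathcal B}\chi(\beta)$. By construction, every product $b\rho\beta$ is coprime to $\mathfrak Q$. So for $\mathfrak d\mid\mathfrak Q$, orthogonality gives
$$|\mathcal C_{\mathfrak d}|-\frac{|\mathcal P||\mathcal B|}{\Phi(\mathfrak d)}=\frac1{\Phi(\mathfrak d)}\sum_{\substack{\chi\bmod\mathfrak d\\ \chi\ne\chi_0}}\chi(-b)\mathcal P(\chi)\mathcal B(\chi).$$
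For the same reason, no term changes when $\chi$ is replaced by the primitive character inducing it. Write $\mathfrak d=\mathfrak f\mathfrak m$, where $\mathfrak f$ is the conductor. Then $\Phi(\mathfrak d)=\Phi(\mathfrak f)\Phi(\mathfrak m)$, and $\sum_{\mathfrak m\mid\mathfrak Q}1/\Phi(\mathfrak m)\le V(y)^{-1}\ll L$. Hence
$$R\ll L\sum_{1<N\mathfrak f<D}\frac1{\Phi(\mathfrak f)}\sum_{\chi\bmod\mathfrak f}^{*}|\mathcal P(\chi)\mathcal B(\chi)|.\tag{6}$$
We shall use $|\mathcal P|\ll T$ and $|\mathcal B|\ll X/T$.

*Small conductors.* Suppose $1<N\mathfrak f\le L^6$. Split $\mathcal P(\chi)$ into residue classes modulo $\mathfrak f$, and apply (2) with $A=18$ at $t=T$ and $t=T'$. The main terms cancel because $\chi$ is nonprincipal, so
$$\mathcal P(\chi)\ll\Phi(\mathfrak f)\,T/L^{18}\le T/L^{12}.$$
There are $O(L^6)$ such ideals $\mathfrak f$. They contribute $O(X/L^6)$ to the double sum in (6).

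*Large conductors.* Cover the remaining conductors by $O(L)$ ranges $U<N\mathfrak f\le2U$ with $L^6\le U<D$. By Cauchy's inequality and (4), each range contributes
$$\ll\frac1U\big((U^2+T)T\big)^{1/2}\Big(\Big(U^2+\frac XT\Big)\frac XT\Big)^{1/2}
\ll\sqrt X\Big(U+\sqrt T+\sqrt{X/T}+\frac{\sqrt X}U\Big)\ll\frac X{L^6}.$$

The double sum in (6) is therefore $O(X/L^5)$, and $R\ll X/L^4$. ∎

## 5. Proof of the theorem

Put $\lambda=1.01$ and $M=2e^\gamma\kappa X/L^2$.

### The sequence

Let
$$\mathcal A=\{\alpha\in\mathbf Z[i]:\ \alpha\text{ is odd and }\pi=1+b\alpha\text{ is a prime element with }N\pi\le X\}.$$
The condition that $\alpha$ is odd is equivalent to $\pi\equiv3+2i\pmod4$, and this implies $N\pi\equiv5\pmod8$. Thus $N\pi$ is not a square, so it is a rational prime $p$. By (1), $n_p=N\alpha$. The four units are distinct modulo $4$, so each $p$ arises from at most two $\alpha$. For large $X$, every $\alpha\in\mathcal A$ satisfies
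$$N\alpha\le(\sqrt X+1)^2/8\le\lambda X/8.\tag{7}$$

For odd $\mathfrak d$, the conditions "$\alpha$ is odd" and "$\mathfrak d\mid\alpha$" together say that $\pi$ lies in one reduced class modulo $4\mathfrak d$. Since $\Phi(4\mathfrak d)=8\Phi(\mathfrak d)$, estimate (2) gives
$$\sum_{\mathfrak d\text{ odd},\ N\mathfrak d<D}\Big||\mathcal A_{\mathfrak d}|-\frac{Y}{\Phi(\mathfrak d)}\Big|\ll\frac X{L^3},\qquad Y=\tfrac12\operatorname{Li}(X).\tag{8}$$

### Chen's inequality

Let $\mathfrak P$ be the product of the odd prime ideals of norm at most $z$. Call $\alpha\in\mathcal A$ *rough* if it is coprime to $\mathfrak P$. All prime factors of a rough $\alpha$ have norm greater than $z$.

Let $G$ count the rough $\alpha$ that have squarefree norm and at most two prime ideal factors. Each prime factor of such an $\alpha$ has odd squarefree norm, so that norm is a rational prime congruent to $1$ modulo $4$. Hence at least $G/2$ primes $p\le X$ have all the properties in the theorem.

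Few rough $\alpha$ have a norm that is not squarefree. If $q^2\mid N\alpha$ for a rational prime $q$, then $\alpha$ is divisible by one of the at most three ideals of norm $q^2$, and roughness forces $q^2>z$. The number of such $\alpha$ is
$$\ll\sum_{q>\sqrt z}X/q^2\ll X^{15/16}.$$

For rough $\alpha$, let $\nu(\alpha)$ count the prime ideals $\mathfrak q\mid\alpha$ with $N\mathfrak q\le y$. Let $\eta(\alpha)=1$ if
$$(\alpha)=\mathfrak q_1\mathfrak q_2\mathfrak q_3,\qquad z<N\mathfrak q_3\le y<N\mathfrak q_2\le N\mathfrak q_1,\tag{9}$$
and let $\eta(\alpha)=0$ otherwise. The weight $1-\frac12\nu(\alpha)-\frac12\eta(\alpha)$ is always at most $1$.

Suppose that $N\alpha$ is squarefree and $\alpha$ has at least three prime factors. At most two of them have norm greater than $y$, since $N\alpha<y^3$. So either $\nu(\alpha)\ge2$ or $\nu(\alpha)=\eta(\alpha)=1$, and the weight is at most $0$. Summing over rough $\alpha$ gives
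$$G\ge S_1-\tfrac12S_2-\tfrac12S_3-O(X^{15/16}),\tag{10}$$
where
$$S_1=S(\mathcal A,\mathfrak P),\qquad S_2=\sum_{z<N\mathfrak q\le y}S(\mathcal A_{\mathfrak q},\mathfrak P),\qquad S_3=\#\{\alpha\in\mathcal A:\text{(9) holds}\}.$$

### The sums $S_1$ and $S_2$

By (3), $2e^\gamma YV(z)\sim4M$. Apply Lemma 1 to $\mathcal A$ with $w=z$ and $H=D$, so that $s=4-o(1)$. With (8), this gives
$$S_1\ge(\log3-o(1))M.\tag{11}$$

Next apply Lemma 1 to $\mathcal A_{\mathfrak q}$, with $Y/\Phi(\mathfrak q)$ in place of $Y$, and with $w=z$ and $H=D/N\mathfrak q$. Writing $N\mathfrak q=X^{t_{\mathfrak q}}$, we have $s=4-8t_{\mathfrak q}-o(1)$, which lies in $[5/4,3]$ for large $X$. The remainders are terms of (8), with moduli $\mathfrak q\mathfrak d$ where $\mathfrak d\mid\mathfrak P$. Each modulus occurs at most once, since $\mathfrak q$ is its only prime factor of norm greater than $z$. Therefore
$$S_2\le(1+o(1))M\sum_{z<N\mathfrak q\le y}\frac1{\Phi(\mathfrak q)(1-2t_{\mathfrak q})}+O\Big(\frac X{L^3}\Big)=(\log6+o(1))M,\tag{12}$$
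because, by (3), the sum tends to $\int_{1/8}^{1/3}\frac{dt}{t(1-2t)}=\log6$.

### The sum $S_3$

Let $T$ run through the $O(L)$ numbers $z\lambda^j<y$ with $j=0,1,2,\dots$. Let $\mathcal P_T$ be the set of all prime elements with norm in $(T,\min(\lambda T,y)]$. Let $\mathcal B_T$ consist of one generator of each ideal $\mathfrak q_1\mathfrak q_2$ with
$$y<N\mathfrak q_2\le N\mathfrak q_1,\qquad N(\mathfrak q_1\mathfrak q_2)\le\frac{\lambda X}{8T}.$$
By (7), each $\alpha$ counted by $S_3$ equals $\rho\beta$ for some $T$ and some $(\rho,\beta)\in\mathcal P_T\times\mathcal B_T$. The prime $1+b\alpha$ has norm at least $N\alpha>y$. Lemma 2 therefore gives
$$S_3\le\frac{4e^\gamma\kappa+o(1)}L\sum_T|\mathcal P_T||\mathcal B_T|+O\Big(\frac X{L^3}\Big).$$

Each prime ideal has four generators. So $\sum_T|\mathcal P_T||\mathcal B_T|$ is at most four times the number of triples $(\mathfrak q_1,\mathfrak q_2,\mathfrak q_3)$ that satisfy the inequalities in (9) and have $N(\mathfrak q_1\mathfrak q_2\mathfrak q_3)\le\lambda^2X/8$.

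For such a triple, write $N\mathfrak q_2=X^u$ and $N\mathfrak q_3=X^v$. Then $2u+v\le1$, so $1-u-v\ge u>1/3$. By the prime ideal theorem, the number of choices of $\mathfrak q_1$ for given $\mathfrak q_2,\mathfrak q_3$ is at most
$$\frac{(\lambda^2+o(1))X}{8L\,(1-u-v)\,N\mathfrak q_2\,N\mathfrak q_3},$$
uniformly. Summing over $\mathfrak q_2$ and $\mathfrak q_3$ by (3), we obtain
$$\sum_T|\mathcal P_T||\mathcal B_T|\le(\lambda^2c+o(1))\frac X{2L},\qquad c=\int_{1/8}^{1/3}\int_{1/3}^{(1-v)/2}\frac{du\,dv}{uv(1-u-v)}.$$

The inner interval has length $(1-3v)/6$. On it, $u(1-u-v)$ increases with $u$, and so is at least $(2-3v)/9$. Hence
$$c\le\int_{1/8}^{1/3}\frac{3(1-3v)}{2v(2-3v)}\,dv=\frac34\Big[\log\big(v(2-3v)\big)\Big]_{1/8}^{1/3}=\frac34\log\frac{64}{39}<0.372.\tag{13}$$
Thus $\lambda^2c<0.38$, and for large $X$,
$$S_3\le0.38\,M.\tag{14}$$

### Conclusion

Insert (11), (12) and (14) into (10). Since $2\log3-\log6=\log\frac32>0.405$, for large $X$ we have
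$$G\ge\tfrac12\Big(\log\tfrac32-0.38-o(1)\Big)M\ge\frac M{100}.$$
At least $G/2$ primes have the required properties. This proves the theorem with $c_E=e^\gamma\kappa/100$. ∎

## References

1. S. Baier and A. Bansal, *The large sieve with power moduli for $\mathbf Z[i]$*, arXiv:1802.08964.
2. J.-R. Chen, *On the representation of a larger even integer as the sum of a prime and the product of at most two primes*, Sci. Sinica 16 (1973), 157–176.
3. A. C. Cojocaru, *Reductions of an elliptic curve with almost prime orders*, Acta Arith. 119 (2005), 265–289.
4. M. D. Coleman, *The Rosser–Iwaniec sieve in number fields, with an application*, Acta Arith. 65 (1993), 53–83.
5. J. Friedlander and H. Iwaniec, *Opera de Cribro*, AMS Colloquium Publications 57, 2010.
6. J. Hinz, *Chen's theorem in totally real algebraic number fields*, Acta Arith. 58 (1991), 335–361.
7. M. N. Huxley, *The large sieve inequality for algebraic number fields*, Mathematika 15 (1968), 178–187.
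8. M. N. Huxley, *The large sieve inequality for algebraic number fields. III. Zero-density results*, J. London Math. Soc. (2) 3 (1971), 233–240.
9. K. Ireland and M. Rosen, *A Classical Introduction to Modern Number Theory*, 2nd ed., Springer, 1990.
10. H. Iwaniec and J. Jiménez Urroz, *Orders of CM elliptic curves modulo $p$ with at most two primes*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 815–832.
11. S. Lee, *Divisibility estimates for Gaussian norms and almost-prime orders of a CM elliptic curve*, arXiv:2610.20010.
12. M. B. Nathanson, *Additive Number Theory: The Classical Bases*, Springer, 1996.
13. P.-J. Wong, *Square-free orders for CM elliptic curves modulo $p$ in short intervals*, arXiv:2408.05904.
14. L. Xie, *Almost prime orders of elliptic curves over prime power fields*, arXiv:2504.18732.
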